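\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[left=1.4in,right=1.4in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\conv}{Conv}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\title[Bruhat interval polytopes via Demazure products]{Skeleta of Bruhat interval polytopes via Demazure products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaetz proved that the 1-skeleton poset of the Bruhat interval polytope of a permutation is a lattice, and that the polytope is simple as soon as its top vertex is simple. We give short proofs of both theorems from textbook properties of the weak and Bruhat orders. The proofs involve no case analysis of permutations, and they establish both theorems for all finite Coxeter groups.
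\end{abstract}
\maketitle

\section{Introduction}

\subsection{Bruhat interval polytopes}
Let $W$ be a finite Coxeter group, acting as a reflection group on a Euclidean space $V$, and fix a point $\rho$ in the interior of the fundamental chamber. Each $w\in W$ has a \emph{Bruhat interval polytope}
\[
Q_w\coloneqq\conv(\{u\rho\mid u\preceq w\})\subset V,
\]
where $\preceq$ is Bruhat order. For $W=S_n$ and $\rho=(1,\ldots,n)$ we have $u\rho=(u^{-1}(1),\ldots,u^{-1}(n))$, and we recover the moment polytopes of Schubert varieties studied by Kodama--Williams \cite{KW} and Tsukerman--Williams \cite{TW}.

\subsection{The lattice structure on the 1-skeleton}

\begin{defin}
Direct each edge of $Q_w$ towards the endpoint $v\rho$ for which the length $\ell(v)$ is greater. The \emph{1-skeleton poset} $P_w$ is the Bruhat interval $[e,w]$, ordered by $u\leq_w v$ if there is a directed path from $u\rho$ to $v\rho$.
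\end{defin}

For $W=S_n$, the following is the first main theorem of Gaetz \cite[Thm.~4.5]{Gaetz}.

\begin{introthm}[Proven as Theorem~\ref{thm:lattice}]\label{thm:A}
The poset $P_w$ is a lattice for every $w\in W$.
\end{introthm}

\subsubsection{The earlier proof}
The argument of \cite{Gaetz} starts from the description by Lee and Masuda \cite[Prop.~7.7]{LM} of the edges at each vertex of $Q_w$ in terms of a directed graph on $\{1,\ldots,n\}$. It compares paths in the graphs of adjacent vertices by a case analysis in one-line notation \cite[\S3.2]{Gaetz}, and deduces that $P_w$ is a join-semilattice quotient of weak order. The theorem was later applied by Gaetz and Hersh \cite{GH}; we know of no other proof.

We keep Gaetz's plan of exhibiting a semilattice quotient, but dispense with the graphs. We factor each $x\in W$ as $\pi(x)\delta(x)$, where $\pi$ is the quotient map, and work with the \emph{second} factor. This factor is a Bruhat minimum, so associativity of multiplication in $W$ gives a formula for how it changes in weak order (Proposition~\ref{prop:basic}(ii)). Compatibility with joins follows from that formula and the lifting property.

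\subsubsection{Demazure products and the mixed meet}
The map $\pi$ is not new. It is the retraction of Lee--Masuda \cite[\S3]{LM}, a matroid retraction in the sense of Lee--Masuda--Park \cite{LMP}, and the \emph{mixed meet} with $w$ of Bump--Chetard \cite[Thm.~3]{BC}, whose formula we take as its definition. The link with the mixed meet is pointed out in \cite[\S1.2.3]{Gaetz}, though not used in the proofs there. Demazure products were also used by Besson--Jeralds--Kiers \cite{BJK} to describe $Q_w$ by inequalities.

\subsection{Simple polytopes and smooth torus orbit closures}
Let $\deg_w(u)$ be the number of edges of $Q_w$ at $u\rho$. For $W=S_n$, the following is the second main theorem of Gaetz, in its strong form \cite[Thm.~6.1 \& Cor.~6.2]{Gaetz}.

\begin{introthm}[Proven as Theorem~\ref{thm:degree} and Corollary~\ref{cor:simple}]\label{thm:B}
The function $\deg_w$ is weakly increasing on $P_w$. In particular, $Q_w$ is simple if and only if $w\rho$ is a simple vertex.
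\end{introthm}

This implies the conjecture of Lee and Masuda \cite[Conj.~7.17]{LM} on the smoothness of generic torus orbit closures in Schubert varieties (Corollary~\ref{cor:smooth}). As in \cite{Gaetz}, we inject the edges at a vertex into the edges at a vertex covering it. The injection there rests on directional simplicity, on Williams's classification of 2-faces \cite[Thm.~5.1]{Williams}, and on a second case analysis. Ours comes from a formula for one normal cone in terms of the other (Proposition~\ref{prop:meet}) and the fact that Bruhat intervals of length two are diamonds.

\subsection{Outline}
Section~\ref{sec:background} lists the facts about Coxeter groups that we use. Section~\ref{sec:maps} introduces $\pi$ and $\delta$ and proves the key step, Proposition~\ref{prop:key}. Theorems~\ref{thm:A} and~\ref{thm:B} are proven in Sections~\ref{sec:lattice} and~\ref{sec:degree}.

\section{Background on finite Coxeter groups}\label{sec:background}

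Our reference is \cite{BB}. Let $S$ be the set of simple reflections, $w_0$ the longest element, and $C$ the closed fundamental chamber. Let $\Phi^+$ be the set of unit normals $\beta$ to reflecting hyperplanes with $\langle\beta,\rho\rangle>0$, and let $s_\beta$ be the reflection in $\beta^\perp$. The \emph{inversion set} of $x\in W$ is
\[
N(x)\coloneqq\{\beta\in\Phi^+\mid \ell(s_\beta x)<\ell(x)\}.
\]
It consists of those $\beta\in\Phi^+$ which pair negatively with the interior of $xC$.

\emph{Right weak order} is defined by $x\leq_R y$ if $\ell(y)=\ell(x)+\ell(x^{-1}y)$, and \emph{left weak order} by $x\leq_L y$ if $x^{-1}\leq_R y^{-1}$. \emph{Bruhat order} is generated by the relations $s_\beta x\prec x$ for $\beta\in N(x)$. It is preserved by inversion and reversed by multiplication by $w_0$. Intervals in right weak order are written $[x,y]_R$. The symbols $[x,y]$, $\min$ and $\max$ always refer to Bruhat order, and $\min$ and $\max$ denote least and greatest elements. Subsets of $W$ are multiplied elementwise.

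\begin{prop}[\S\S3.1--3.2 of \cite{BB}]\label{prop:weak}
Right weak order is a lattice, with operations $\vee_R$ and $\wedge_R$. We have $x\leq_R y$ if and only if $N(x)\subseteq N(y)$, and in this case $h\mapsto xh$ is an isomorphism $[e,x^{-1}y]_R\to[x,y]_R$.
\end{prop}

\begin{prop}[Thm.~2.2.2, Prop.~2.2.7 and Lem.~2.7.3 of \cite{BB}]
Bruhat order has the following properties.
\begin{itemize}
\item[\normalfont(i)] \emph{Subword property:} if $b=s_1\cdots s_k$ is a reduced word, then $[e,b]=\{e,s_1\}\cdots\{e,s_k\}$.
\item[\normalfont(ii)] \emph{Lifting property:} for $s\in S$, the maps $x\mapsto\min\{x,xs\}$ and $x\mapsto\max\{x,xs\}$ are order preserving, and likewise with $sx$ in place of $xs$.
\item[\normalfont(iii)] \emph{Diamond property:} an interval of length two has exactly two middle elements.
\end{itemize}
\end{prop}

The next lemma is a standard description of the Demazure product and its downward variant (see \cite{He} and \cite[Thm.~2]{BC}).

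\begin{lemma}\label{lem:demazure}
Let $a,b\in W$, and let $X\subseteq W$ have a least element $m$. Then the following extrema exist and satisfy:
\begin{itemize}
\item[\normalfont(i)] $\min (X[e,b])=\min (m[e,b])\leq_R m$;
\item[\normalfont(ii)] $\min ([e,b]X)=\min ([e,b]m)\leq_L m$;
\item[\normalfont(iii)] $\max([e,a][e,b])\geq_R a$.
\end{itemize}
\end{lemma}
\begin{proof}
For $s\in S$, the lifting property shows that $X\{e,s\}$ has least element $\min\{m,ms\}$. This depends only on $m$ and $s$, and is $\leq_R m$. Iterating along a reduced word for $b$ gives (i), and (ii) is symmetric. The same argument with maxima, starting from the set $[e,a]$, gives (iii).
\end{proof}

\section{The maps $\pi$ and $\delta$}\label{sec:maps}

From now on we fix $w\in W$.

\begin{defin}
For $x\in W$, set
\[
\delta(x)\coloneqq\min([e,w^{-1}]x)=\min\{u^{-1}x\mid u\preceq w\},
\]
and let $\pi(x)$ be the element $u\preceq w$ attaining this minimum. Thus $x=\pi(x)\delta(x)$.
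\end{defin}

Note that $\pi(u)=u$ for $u\preceq w$, and that $\pi(w_0)=w$.

\subsection{Basic properties}

\begin{prop}\label{prop:basic}
Let $x,y\in W$.
\begin{itemize}
\item[\normalfont(i)] We have $\ell(x)=\ell(\pi(x))+\ell(\delta(x))$, so $\pi(x)\leq_R x$.
\item[\normalfont(ii)] If $x\leq_R y$, then $\delta(x)=\min(\delta(y)[e,y^{-1}x])$, and $\delta(x)\leq_R\delta(y)$.
\end{itemize}
\end{prop}
\begin{proof}
Part (i) says that $\delta(x)\leq_L x$, which holds by Lemma~\ref{lem:demazure}(ii).

For (ii), the set $y[e,y^{-1}x]$ contains $x$, and all its elements have length at least $\ell(y)-\ell(y^{-1}x)=\ell(x)$. So its least element is $x$. Now use Lemma~\ref{lem:demazure} to find the least element of
\[
[e,w^{-1}]\,\bigl(y\,[e,y^{-1}x]\bigr)=\bigl([e,w^{-1}]\,y\bigr)\,[e,y^{-1}x].
\]
The left side gives $\delta(x)$, and the right side gives $\min(\delta(y)[e,y^{-1}x])\leq_R\delta(y)$.
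\end{proof}

\subsection{Contracted covers}

\begin{lemma}\label{lem:cover}
For a cover $x\lessdot_R xs$, where $s\in S$, exactly one of the following holds:
\begin{itemize}
\item[\normalfont(i)] $\delta(x)\prec\delta(xs)$ and $\pi(x)=\pi(xs)$;
\item[\normalfont(ii)] $\delta(x)=\delta(xs)$ and $\pi(xs)$ covers $\pi(x)$ in Bruhat order.
\end{itemize}
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:basic}(ii), $\delta(x)=\min\{\delta(xs)s,\delta(xs)\}$. The first value gives (i). For the second, $\pi(xs)=(xsx^{-1})\pi(x)$, which has length $\ell(\pi(x))+1$ by Proposition~\ref{prop:basic}(i).
\end{proof}

In case (i) we call the cover \emph{contracted}.

\begin{prop}\label{prop:key}
If $x\lessdot_R xs$ is contracted and $x\leq_R y$, then $\pi(xs\vee_R y)=\pi(y)$.
\end{prop}
\begin{proof}
Let $z=xs\vee_R y$, and write $y=xa$ and $z=yb$. Then $\ell(ab)=\ell(a)+\ell(b)$, and $ab=s\vee_R a$ by Proposition~\ref{prop:weak}. By Proposition~\ref{prop:basic}(ii), there are $a'\preceq a$ and $b'\preceq b$ with
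\[
\delta(y)=\delta(x)a'\quad\text{and}\quad\delta(z)=\delta(y)b'.
\]
If $b'=b$, then $\pi(z)=\pi(y)$, as required.

Suppose instead that $b'\prec b$, and let $m=\max([e,a][e,b'])$. Then $m\geq_R a$, and $m$ is shorter than $ab=s\vee_R a$. Hence $m\not\geq_R s$, that is, $m\prec sm$. Since $m\preceq ab$ by the subword property, the lifting property gives
\[
a'b'\preceq m=\min\{m,sm\}\preceq\min\{ab,sab\}= sab.
\]
Applying Proposition~\ref{prop:basic}(ii) to $xs\leq_R z$, we obtain
\[
\delta(xs)=\min\bigl(\delta(z)[e,(sab)^{-1}]\bigr)\preceq\delta(z)(a'b')^{-1}=\delta(x).
\]
This is impossible for a contracted cover.
\end{proof}

\section{The lattice property}\label{sec:lattice}

\subsection{The normal fan}
The \emph{normal cone} of a vertex of $Q_w$ is the set of $f\in V$ such that $\langle f,\cdot\rangle$ attains its maximum over $Q_w$ at that vertex. Its facets are in bijection with the edges at the vertex, each facet being orthogonal to its edge. Two vertices are adjacent exactly when their normal cones meet in codimension one.

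The following proposition is essentially known (see \cite[Cor.~3.7]{LM} and \cite[Thm.~4.1]{TW} for $S_n$, and \cite{CDM} for other types).

\begin{prop}\label{prop:fan}
For $u\preceq w$, the point $u\rho$ is a vertex of $Q_w$, with normal cone $\bigcup_{\pi(x)=u}xC$. The directed edges of $Q_w$ and the cover relations of $P_w$ are both given by the pairs $(\pi(x),\pi(xs))$, where $x\lessdot_R xs$ is not contracted.
\end{prop}
\begin{proof}
Let $\lambda$ be in the interior of $C$. If $\beta\in N(y)$, then $s_\beta y\lambda-y\lambda$ is a positive multiple of $\beta$. So $y\mapsto\langle y\lambda,\rho\rangle$ is strictly decreasing in Bruhat order. Therefore, among $u\preceq w$, the quantity $\langle x\lambda,u\rho\rangle=\langle u^{-1}x\lambda,\rho\rangle$ is maximized at $u=\pi(x)$ and nowhere else. Taking closures gives the first claim.

Two chambers meet in codimension one exactly when they are $xC$ and $xsC$ for some $x\in W$ and $s\in S$. With Lemma~\ref{lem:cover}, this describes the directed edges. Each of them raises length by exactly one, so they are the covers of $P_w$.
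\end{proof}

In particular, $\pi:(W,\leq_R)\to P_w$ is an order-preserving surjection. So $P_w$ has least element $\pi(e)=e$ and greatest element $\pi(w_0)=w$.

\subsection{Joins}

\begin{prop}\label{prop:top}
Each fiber $\pi^{-1}(u)$ is an interval $[u,\hat u]_R$, and $u\leq_w v$ implies $\hat u\leq_R\hat v$.
\end{prop}
\begin{proof}
We first show that, for all $x,y\in W$,
\begin{equation}\label{eq:cong}
\pi(x\vee_R y)\ \text{ depends only on $\pi(x)$ and $y$.}
\end{equation}
Take a saturated weak order chain from $\pi(x)$ to $x$. Its ends have the same image under $\pi$, so by Lemma~\ref{lem:cover} each of its covers $p\lessdot_R ps$ is contracted. Proposition~\ref{prop:key}, applied to $p\leq_R p\vee_R y$, gives $\pi(ps\vee_R y)=\pi(p\vee_R y)$. Hence $\pi(x\vee_R y)=\pi(\pi(x)\vee_R y)$, which proves \eqref{eq:cong}.

If $\pi(x)=\pi(y)=u$, then $\pi(x\vee_R y)=\pi(y\vee_R y)=u$ by \eqref{eq:cong}. So the fiber over $u$ contains the join $\hat u$ of all its elements. The fiber lies in $[u,\hat u]_R$ by Proposition~\ref{prop:basic}(i), and it fills this interval because $\pi$ is order preserving.

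For the last claim we may assume $u\lessdot_w v$. By Proposition~\ref{prop:fan} there is $x\leq_R\hat v$ with $\pi(x)=u$. Then \eqref{eq:cong} gives $\pi(\hat u\vee_R\hat v)=\pi(x\vee_R\hat v)=v$, so $\hat u\leq_R\hat v$.
\end{proof}

\begin{theorem}\label{thm:lattice}
The poset $P_w$ is a lattice, in which the join of $u$ and $v$ is $\pi(u\vee_R v)$.
\end{theorem}
\begin{proof}
Since $\pi$ is order preserving, $\pi(u\vee_R v)$ is an upper bound for $u$ and $v$. If $z$ is any upper bound, then $u\leq_R\hat u\leq_R\hat z$ and $v\leq_R\hat v\leq_R\hat z$, so $\pi(u\vee_R v)\leq_w\pi(\hat z)=z$. A finite poset with joins and a least element is a lattice.
\end{proof}

\section{Monotonicity of vertex degrees}\label{sec:degree}

\begin{theorem}\label{thm:degree}
We have $\deg_w(u)\leq\deg_w(v)$ whenever $u\leq_w v$.
\end{theorem}

We record two consequences before giving the proof.

\begin{cor}\label{cor:simple}
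The polytope $Q_w$ is simple if and only if $w\rho$ is a simple vertex.
\end{cor}
\begin{proof}
A vertex is simple when its degree is $\dim Q_w$, and $\dim Q_w\leq\deg_w(u)\leq\deg_w(w)$ for every $u\preceq w$.
\end{proof}

For $w\in S_n$, let $Y_w$ be a \emph{generic} torus orbit closure in the Schubert variety $\overline{BwB/B}\subseteq GL_n(\mathbb{C})/B$, meaning one which contains all the torus fixed points $uB$ with $u\preceq w$.

\begin{cor}\label{cor:smooth}
The variety $Y_w$ is smooth if and only if $wB$ is a smooth point of it.
\end{cor}
\begin{proof}
This restates Corollary~\ref{cor:simple}. Indeed, by \cite[\S1 \& Cor.~7.13]{LM}, $Y_w$ is the toric variety of the normal fan of $Q_w$, and it is smooth at $uB$ exactly when $u\rho$ is a simple vertex. A projective toric variety is smooth if it is smooth at its fixed points.
\end{proof}

\subsection{Normal cones}
For $g\in W$, define
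\begin{align*}
D(g)&\coloneqq\{f\in V\mid\langle f,\beta\rangle\geq0\text{ for all }\beta\in\Phi^+\setminus N(g)\},\\
E(g)&\coloneqq\{\beta\in\Phi^+\mid\ell(s_\beta g)=\ell(g)+1\}.
\end{align*}
A full-dimensional cone bounded by reflecting hyperplanes is the union of the chambers it contains, and $hC\subseteq D(g)$ exactly when $N(h)\subseteq N(g)$. Therefore
\begin{equation}\label{eq:D}
D(g)=\bigcup_{h\leq_R g}hC\qquad\text{and}\qquad D(g\wedge_R g')=D(g)\cap D(g').
\end{equation}
For $u\preceq w$, put $g_u\coloneqq\delta(\hat u)=u^{-1}\hat u$. Since $\pi^{-1}(u)=u[e,g_u]_R$, the normal cone of $Q_w$ at $u\rho$ is $uD(g_u)$.

The next lemma is due to Dyer (see \cite[Lem.~1.7]{Dyer} and \cite[\S4]{DH}). We deduce it from Proposition~\ref{prop:fan}.

\begin{lemma}\label{lem:facets}
The hyperplanes spanned by the facets of $D(g)$ are exactly the $\beta^\perp$ with $\beta\in E(g)$.
\end{lemma}
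\begin{proof}
The statement does not involve $w$, so we may take $w=w_0g^{-1}$. Then $\hat w=w_0$, and the normal cone at $w\rho$ is $wD(g)$. Since $w$ is the greatest element of $P_w$, whose covers are Bruhat covers, the lower covers of $w$ in $P_w$ are all the elements $ws_\beta$ of length $\ell(w)-1$. As $(ws_\beta)^{-1}w_0=s_\beta g$, these are indexed by $\beta\in E(g)$. The edge from $w\rho$ to $ws_\beta\rho$ is parallel to $w\beta$, so the corresponding facet of $wD(g)$ spans $w(\beta^\perp)$.
\end{proof}

Thus the edges of $Q_w$ at $u\rho$ are parallel to the roots $u\beta$ for $\beta\in E(g_u)$, and
\begin{equation}\label{eq:deg}
\deg_w(u)=|E(g_u)|.
\end{equation}
The normal cones of adjacent vertices are related by a meet of the kind studied in \cite[Thm.~1.8]{Dyer}.

\begin{prop}\label{prop:meet}
Suppose that $u\lessdot_w v=us_\alpha$ with $\alpha\in\Phi^+$. Then $\alpha\in E(g_u)\cap E(g_v)$, and
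\[
g_u=g_v\wedge_R s_\alpha g_v.
\]
\end{prop}
\begin{proof}
The edge between $u\rho$ and $v\rho$ is parallel to $u\alpha=-v\alpha$, which gives the first claim. We have $u\leq_R\hat u\leq_R\hat v$. So $g_u\leq_R g_v$ by Proposition~\ref{prop:basic}(ii), and $g_u\leq_R u^{-1}\hat v=s_\alpha g_v$ by Proposition~\ref{prop:weak}.

Conversely, suppose $h\leq_R g_v$ and $h\leq_R u^{-1}\hat v$. The second relation gives $uh\in[u,\hat v]_R$, so $\pi(uh)$ is $u$ or $v$. The first gives $\alpha\notin N(h)$, so
\[
u^{-1}(uh)=h\prec s_\alpha h=v^{-1}(uh),
\]
and $\pi(uh)\neq v$ by the definition of $\pi$. Hence $uh\in\pi^{-1}(u)$, that is, $h\leq_R g_u$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:degree}}
We may assume that $u\lessdot_w v=us_\alpha$ with $\alpha\in\Phi^+$. Write $g=g_v$. By \eqref{eq:deg} and the first claim of Proposition~\ref{prop:meet}, it suffices to construct an injection
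\[
E(g_u)\setminus\{\alpha\}\to E(g)\setminus\{\alpha\},\qquad\beta\mapsto\gamma.
\]
By Proposition~\ref{prop:meet} and \eqref{eq:D}, we have $D(g_u)=D(g)\cap D(s_\alpha g)$. Every facet of this intersection lies in a facet of one of the two cones, so Lemma~\ref{lem:facets} gives
\[
E(g_u)\subseteq E(g)\cup E(s_\alpha g).
\]

Let $\beta\in E(g_u)\setminus\{\alpha\}$. If $\beta\in E(g)$, take $\gamma=\beta$. Otherwise $g\prec s_\alpha g\prec s_\beta s_\alpha g$ are Bruhat covers. By the diamond property, $[g,s_\beta s_\alpha g]$ has a second middle element $s_\gamma g$, and this defines $\gamma\in E(g)\setminus\{\alpha\}$. Then $s_\beta s_\alpha=s_\eta s_\gamma$ for some $\eta\in\Phi^+$. The fixed space of a product of two distinct reflections is the orthogonal complement of the plane spanned by their roots. So in both cases $\alpha$ and $\gamma$ span the same plane as $\alpha$ and $\beta$.

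This plane determines $\beta$, because no three roots of $E(g_u)$ are coplanar. Indeed, among three coplanar positive roots one is a positive combination of the other two, and its inequality could not define a facet of $D(g_u)$. Hence $\beta\mapsto\gamma$ is injective. \qed

\begin{ex}
In $S_4$, let $v=w=3412$ and $u=1432$, so that $s_\alpha=(13)$. Then $g_v=2143$ and $g_u=2143\wedge_R2341=2134$. Writing roots as transpositions, we have
\[
E(g_u)=\{(13),(23),(34)\}\quad\text{and}\quad E(g_v)=\{(13),(23),(14),(24)\}.
\]
So the two vertices have degrees $3$ and $4$. The injection fixes $(23)$ and sends $(34)$ to $(14)$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BJK}
M.~Besson, S.~Jeralds, and J.~Kiers, \emph{Weight polytopes and saturation of Demazure characters}, arXiv:2202.05405.

\bibitem{BB}
A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

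\bibitem{BC}
D.~Bump and B.~Chetard, \emph{Matrix coefficients of intertwining operators and the Bruhat order}, arXiv:2105.13075.

\bibitem{CDM}
F.~Caselli, M.~D'Adderio, and M.~Marietti, \emph{Weak generalized lifting property, Bruhat intervals, and Coxeter matroids}, Int. Math. Res. Not. IMRN (2021).

\bibitem{Dyer}
M.~Dyer, \emph{On the weak order of Coxeter groups}, Canad. J. Math. 71 (2019); arXiv:1108.5557.

\bibitem{DH}
M.~Dyer and C.~Hohlweg, \emph{Small roots, low elements, and the weak order in Coxeter groups}, arXiv:1505.02058.

\bibitem{Gaetz}
C.~Gaetz, \emph{One-skeleton posets of Bruhat interval polytopes}, arXiv:2208.13826.

\bibitem{GH}
C.~Gaetz and P.~Hersh, \emph{Poset topology, moves, and Bruhat interval polytope lattices}, arXiv:2410.08076.

\bibitem{He}
X.~He, \emph{A subalgebra of 0-Hecke algebra}, J. Algebra 322 (2009), 4030--4039.

\bibitem{KW}
Y.~Kodama and L.~Williams, \emph{The full Kostant--Toda hierarchy on the positive flag variety}, Comm. Math. Phys. 335 (2015); arXiv:1308.5011.

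\bibitem{LM}
E.~Lee and M.~Masuda, \emph{Generic torus orbit closures in Schubert varieties}, J. Combin. Theory Ser. A 170 (2020); arXiv:1807.02904.

\bibitem{LMP}
E.~Lee, M.~Masuda, and S.~Park, \emph{Torus orbit closures in flag varieties and retractions on Weyl groups}, arXiv:1908.08310.

\bibitem{TW}
E.~Tsukerman and L.~Williams, \emph{Bruhat interval polytopes}, Adv. Math. 285 (2015); arXiv:1406.5202.

\bibitem{Williams}
L.~Williams, \emph{A positive Grassmannian analogue of the permutohedron}, Proc. Amer. Math. Soc. 144 (2016).

\end{thebibliography}

\end{document}
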